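\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\usepackage{parskip}

\DeclareMathOperator{\embdim}{embdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gh}{gh}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\soc}{soc}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\del}{\partial}
\newcommand{\syz}{\Omega}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
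\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Stabilization of ideals of minors]{Stabilization of ideals of minors to the powers of a single ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minors, minimal free resolutions, Burch rings, quasi-fiber products, Gorenstein rings, homotopy Lie algebra, ghost maps}
\subjclass[2020]{13D02; 13D07; 13D09; 13H10}

\begin{document}

\begin{abstract}
Let $R$ be a noetherian local ring that is not a complete intersection. We give a condition on $R$ under which every finitely generated module $M$ determines an ideal $\fa$ such that, for each $r$, the $r\times r$ minors of every sufficiently late differential in the minimal free resolution of $M$ generate exactly $\fa^r$. The condition holds for Golod rings, Burch rings, quasi-fiber products, rings over which a syzygy of the residue field decomposes, and deformations of artinian Gorenstein rings that are Golod modulo the socle. Over these rings this answers a question of Dao and Eisenbud, in a stronger form than was asked and in all characteristics. The condition is an upper bound on a numerical invariant of $R$, and the bound is optimal. We also bound $\fa$ from below, which extends the extremality theorem of Chau, DeBellevue, Dey, Javadekar, and Krishnamoorthy.
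\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m,\sk)$ be a commutative noetherian local ring and $M$ a finitely generated $R$-module, with minimal free resolution $(F,\del)$. We write $I^R_{n,r}(M)$ for the ideal of $r\times r$ minors of $\del_n\colon F_n\to F_{n-1}$. These are the Fitting ideals of the syzygies of $M$. When $R$ is singular the matrices $\del_n$ usually grow exponentially and cannot be written down, and one hopes that their minors behave more simply.

Over a hypersurface the matrices themselves are eventually $2$-periodic \cite{Ei80}. Over a general ring even the ideals $I^R_{n,1}(M)$ need not be periodic, by examples of Gasharov and Peeva \cite{GP90}. Dao and Eisenbud therefore asked the following.

\begin{question}[{\cite[Question 1.1]{BDS23}}]\label{q:DE}
Fix $r\geq 1$. Is there an integer $c$ such that the ideal $I^R_{n+1,r}(M)+\dots+I^R_{n+c,r}(M)$ is independent of $n$ for $n\gg0$? Can $c$ be bounded in terms of $R$ alone?
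\end{question}

Brown, Dao, and Sridhar proved eventual $2$-periodicity over complete intersections, and eventual constancy over Golod rings other than hypersurfaces \cite[Theorems 1.2 and 1.3]{BDS23}. For modules of infinite projective dimension, the extremal behavior $I^R_{n,r}(M)=\m^r$ for $n\gg 0$ holds over rings of depth zero and Burch index at least two \cite{DE23,BDS23}. Chau, DeBellevue, Dey, Javadekar, and Krishnamoorthy established it in embedding dimension at least three for fiber products, and for artinian stretched Gorenstein rings of residual characteristic different from two \cite[Theorem A]{CDDJK25}. They also lifted it along super-regular sequences, for modules that the sequence annihilates. Each of these arguments uses a description of resolutions or syzygies that is particular to the class of rings at hand.

Our first result shows that, outside complete intersections, these are cases of one phenomenon, which occurs much more widely. Fiber products are always taken over $\sk$ and are non-trivial.

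\begin{introtheorem}\label{thm:A}
Let $R$ be a local ring that is not a complete intersection. Suppose that some syzygy of $\sk$ over $\widehat R$ is decomposable, or that the quotient $R'$ of $\widehat R$ by a (possibly empty) regular sequence is one of the following:
\begin{enumerate}[\rm(a)]
\item a Golod ring;
\item a fiber product;
\item a Burch ring of depth zero;
\item an artinian Gorenstein ring such that $R'/\soc(R')$ is Golod.
\end{enumerate}
Then for every finitely generated $R$-module $M$ there is an ideal $\fa$ such that, for each $r\geq1$,
\[
I^R_{n,r}(M)=\fa^r\qquad\text{for all } n\gg0 .
\]
\end{introtheorem}

Thus both parts of Question~\ref{q:DE} have an affirmative answer over these rings, with $c=1$, and the entries of the differentials determine all the larger minors. Case (a) identifies the constant values found in \cite{BDS23}. Cases (b) and (c) consist of the quasi-fiber products and the Burch rings of \cite{DKT20}, with no restriction on the depth, the Burch index, the regular sequence, or the module. By \cite{RS14,Gu20}, case (d) includes the following artinian Gorenstein rings, when they are not complete intersections: those with $\mu(\m^2)\leq2$, those of embedding dimension three, and the compressed ones of socle degree different from three. The last class contains the generic Gorenstein algebras of these socle degrees.

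Theorem~\ref{thm:A} comes from a bound on a single invariant. Call a morphism in the derived category a \emph{ghost} if it induces the zero map on $\Ext_R(-,\sk)$. The \emph{ghost depth} $\gh(R)$ is the supremum of the integers $i\geq 0$ such that every homogeneous element of $\Ext_R(\sk,R)$ is a composite of $i$ ghosts.

\begin{introtheorem}\label{thm:B}
Let $R$ be a local ring that is not a complete intersection. The conclusion of Theorem~\ref{thm:A} holds if $\gh(R)\leq1$, and also if $R$ is Gorenstein and $\gh(R)\leq2$.
\end{introtheorem}

Neither bound can be raised (Example~\ref{ex:sharp}). We do not address Question~\ref{q:DE} for rings of larger ghost depth.

The ideal $\fa$ does depend on $M$ (Example~\ref{ex:notm}), but the equations of $R$ bound it from below.

\begin{introtheorem}\label{thm:C}
Let $R$ be a complete ring as in Theorem~\ref{thm:A} or~\ref{thm:B}, and write $R=Q/I$ with $(Q,\n)$ regular and $I\subseteq\n^2$. Suppose $\projdim_RM=\infty$, and let $\fA\subseteq Q$ be the preimage of $\fa$. Then $I\subseteq\fA^2$. If there is a surjective Golod homomorphism from a complete intersection onto $R$, then $\fA$ also contains the entries of a minimal presentation matrix of $I$.
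\end{introtheorem}

This often forces $\fa=\m$. The first two cases below contain \cite[Theorem A]{CDDJK25} and remove its hypothesis on the characteristic.

\begin{introcorollary}\label{cor:D}
Suppose that $\embdim(R)\geq3$ and that $R$ is a fiber product, an artinian Gorenstein ring with $\mu(\m^2)\leq2$, or a standard graded compressed artinian Gorenstein algebra of even socle degree. If $\projdim_RM=\infty$, then $I^R_{n,r}(M)=\m^r$ for each $r\geq1$ and all $n\gg0$.
\end{introcorollary}

The proofs do not require a description of the resolution of $M$. We let $\fa$ be generated by the entries in a tail of $F$, and read the differentials modulo $\m\fa$. This gives operators on $\Ext_R(M,\sk)$ that satisfy a Leibniz rule with respect to the homotopy Lie algebra of $R$. If $\Ext_R(M,\sk)$ is torsion-free in high degrees, in a suitable sense, then the ranks of these operators tend to infinity, and this determines the minors. The resulting criterion, Theorem~\ref{thm:criterion}, applies over any ring that is not a complete intersection. Small ghost depth is what supplies the torsion-freeness.

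Several ingredients come from earlier work. Minors are obtained from large diagonal submatrices in \cite{BDS23,CDDJK25}. The maps in Construction~\ref{con:operators} extend Eisenbud's operators \cite{Ei80}, and are a dg form of the Atiyah classes used by Briggs and Iyengar \cite{BI23}. The ghost lemma goes back to Kelly \cite{Ke65}, and ghost depth is modeled on the Toomer invariant of rational homotopy theory. Lemma~\ref{lem:factor} is suggested by the work of Avramov and Veliche on stable cohomology \cite{AV07}.

Section~\ref{sec:minors} contains a rank criterion for ideals of minors. In Section~\ref{sec:Lie} we prove the general stabilization criterion, and in Section~\ref{sec:ghost} we deduce Theorem~\ref{thm:B}. Section~\ref{sec:deform} bounds the ghost depth of the rings in Theorem~\ref{thm:A}, and Section~\ref{sec:extremal} treats extremal behavior.

\section{A Computational Property of Ideals of Minors}\label{sec:minors}

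\begin{definition}
For a matrix $A$ over $R$, let $I_r(A)$ be the ideal generated by its $r\times r$ minors; it is zero if there are none. If the entries of $A$ lie in an ideal $\fa$ and $\lambda\in\Hom_R(\fa,\sk)$, then $\lambda(A)$ denotes the matrix over $\sk$ obtained by applying $\lambda$ to each entry.
\end{definition}

The following lemma is in the spirit of Amitsur's lemma on locally linearly dependent operators \cite{Am65}. It holds for any residue field.

\begin{lemma}\label{lem:rank}
Let $A$ be a matrix with entries in an ideal $\fa$, and let $\mu$ be the minimal number of generators of $\fa$. If $\rank\lambda(A)\geq2r\mu^2$ for every non-zero $\lambda\in\Hom_R(\fa,\sk)$, then $I_r(A)=\fa^r$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Hom_R(\fa,\sk)$, so that $\Lambda^*=\fa/\m\fa$. We choose row vectors $b_i$ and column vectors $c_i$ over $\sk$, for $1\leq i\leq r\mu$, with two properties. First, $b_i\lambda(A)c_j=0$ for all $\lambda$ whenever $i\neq j$. Second, the linear forms $\ell_i(\lambda)=b_i\lambda(A)c_i$ fall into $r$ consecutive blocks, each of which is a basis of $\Lambda^*$.

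Suppose that $s<r\mu$ pairs have been chosen. Take $\lambda\neq0$ on which the forms in the unfinished block vanish. The first property confines each of $b_{s+1}$ and $c_{s+1}$ to a subspace of codimension at most $s\mu$. Since $\rank\lambda(A)>2s\mu$, we can choose them there with $\ell_{s+1}(\lambda)\neq0$. Then $\ell_{s+1}$ is independent of the earlier forms in its block.

Lift the vectors to the rows of a matrix $B$ and the columns of a matrix $C$ over $R$. The off-diagonal entries of $BAC$ lie in $\m\fa$, and its diagonal consists of $r$ generating sets of $\fa$. The principal minors that use one index from each block show that
\[
\fa^r\subseteq I_r(BAC)+\m\fa^r\subseteq I_r(A)+\m\fa^r .
\]
Since $I_r(A)\subseteq\fa^r$, Nakayama's lemma gives equality.
\end{proof}

\section{Stabilization of Ideals of Minors and the Homotopy Lie Algebra}\label{sec:Lie}

From now on $R$ is not a complete intersection, unless we say otherwise. We set
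\[
E=\Ext_R(\sk,\sk)\qquad\text{and}\qquad V=\Ext_R(M,\sk)=\Hom_R(F,\sk),
\]
so that $V$ is a graded left $E$-module. Elements and maps of graded objects are homogeneous.

\begin{remark}\label{rem:facts}
We use the following facts; see \cite[Theorems 6.3.5, 7.3.1, and 10.2.1]{Av98}.
\begin{enumerate}[(1)]
\item The acyclic closure $R\langle X\rangle$ of $\sk$ is a minimal resolution, so $E=\Hom_R(R\langle X\rangle,\sk)$. The maps that vanish on all divided power monomials other than the variables form a graded Lie algebra $\pi$, the \emph{homotopy Lie algebra} of $R$.
\item The algebra $E$ is the universal enveloping algebra of $\pi$, and the Poincar\'e--Birkhoff--Witt (PBW) theorem holds. That is, if $E$ is filtered by word length in $\pi$, then the associated graded algebra $S(\pi)$ is polynomial on $\pi^{\rm even}$ and exterior on $\pi^{\rm odd}$.
\item Since $R$ is not a complete intersection, $\pi^i\neq0$ for every $i\geq1$. This is Halperin's theorem \cite{Ha87}.
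\end{enumerate}
Let $U_N\subseteq E$ be the enveloping algebra of $\pi^{\geq N}$, and let $U'\subseteq E$ be that of $\bigoplus_{i\geq4}\pi^{2i}$. By (2), $E$ is free over $U_N$, and $U_N$ is free over $U_{N'}$ for $N'\geq N$. Moreover $E\pi^{\geq N}=\pi^{\geq N}E$ is an ideal, and the quotient is the enveloping algebra of $\pi/\pi^{\geq N}$. Counting PBW monomials of length two and using (3), we get
\begin{equation}\label{eq:growth}
\dim_\sk (U_N)^a\to\infty\quad\text{and}\quad\dim_\sk (U')^{2a}\to\infty\qquad\text{as }a\to\infty .
\end{equation}
\end{remark}

\begin{definition}
A graded left $E$-module $W$ is \emph{virtually free} if $W^i=0$ for $i\ll0$ and $W$ is free over some $U_N$. An element $v\in V^n$ is \emph{detected} if there is an $E$-linear map $p\colon V^{>n}\to W$, with $W$ virtually free, such that $p(E^{>0}v)\neq0$.
\end{definition}

Note that $p$ need not be defined on $v$ itself.

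\begin{lemma}\label{lem:vfree}
Let $W$ be virtually free.
\begin{enumerate}[\rm(a)]
\item If $0\neq w\in W$ and $N\gg0$, there is a $U_N$-linear map $\rho\colon W\to U_N$ with $\rho(w)=1$. In particular, $\tau w\neq0$ for every non-zero $\tau\in\pi^{\geq N}$.
\item If $p\colon V^{>n}\to W$ detects $v$, then $p(\pi^{\geq N}v)\neq0$ for every $N$.
\item Let $u\in U'$ be non-zero of positive degree. Then right multiplication by $u$ is injective on $E$, and $E/Eu$ is virtually free. Every non-zero element of $\pi^2$ or $\pi^6$ acts injectively on $E$ and on $E/Eu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $N\gg0$ the module $W$ is free over $U_N$, and $w\notin U_N^{>0}W$ for degree reasons. Some coordinate of $w$ in a homogeneous basis is therefore a non-zero scalar, and we rescale that coordinate function.

(b) Choose $u\in E^{>0}$ with $w=p(uv)\neq0$. Suppose $p(\pi^{\geq N}v)=0$. Then $\pi^{\geq N}w\subseteq p(E\pi^{\geq N}v)=0$, contrary to (a) and Remark~\ref{rem:facts}(3).

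(c) The leading form $u^*\in S(\pi)$ is a non-zero polynomial in even variables. Hence it is a non-zerodivisor in $S(\pi)$, and also in $S(\pi/\pi^{\geq N})$ for $N>|u|$. Right multiplication by $u$ is thus an injective map of bounded below free $U_N$-modules that stays injective modulo $U_N^{>0}$. Such a map splits and has a free cokernel. The associated graded module of $E/Eu$ is $S(\pi)/(u^*)$. Since $u^*$ involves only variables of degree at least $8$, non-zero elements of $\pi^2$ and $\pi^6$ are non-zerodivisors on this module, as they are on $S(\pi)$.
\end{proof}

We next lift the action of $\pi^{\geq2}$ on $V$ to the resolution $F$.

\begin{construction}\label{con:operators}
Let $R=Q/I$ with $(Q,\n)$ regular and $I\subseteq\n^2$. Let $A=Q[Y]$ be a minimal model of $R$. Thus $A$ is a dg algebra resolution of $R$ that is free as a strictly graded-commutative $Q$-algebra, with $d(Y)\subseteq(\n,Y)^2$. The set $Y_i$ of variables of degree $i\geq 1$ has $\dim_\sk\pi^{i+1}$ elements \cite[Theorem 7.2.6]{Av98}. The elements $f_y=dy$ with $y\in Y_1$ minimally generate $I$. For $z\in Y_{i+1}$ with $i\geq 1$, write
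\[
dz\equiv\sum_{y\in Y_i}a_{zy}\,y\pmod{(Y)^2},\qquad a_{zy}\in\n .
\]

Let $\widetilde F$ be a graded free $Q$-module lifting $F$. Then $G=A\otimes_Q\widetilde F$ has a dg $A$-module structure with $R\otimes_AG=F$. Indeed, suppose the differential is defined on $A\otimes_Q\widetilde F_{<n}$. The map from this module to $F_{<n}$ is a surjective quasi-isomorphism, so it is surjective on cycles. For a basis element $e$ of $\widetilde F_n$ we take $de$ to be a cycle lifting $\del e$.

Define $Q$-linear endomorphisms $D$ and $t_y$ of $\widetilde F$, of degrees $-1$ and $-|y|-1$, by
\[
de\equiv De+\sum_{y\in Y}y\,t_y(e)\pmod{(Y)^2G}.
\]
The map $D$ lifts $\del$. Taking the constant term and the coefficient of $y$ in $d^2e=0$ gives
\begin{gather}
D^2+\sum_{y\in Y_1}f_y\,t_y=0,\label{eq:square}\\
t_yD+(-1)^{|y|}Dt_y+\sum_{|z|=|y|+1}a_{zy}\,t_z\equiv0\pmod I.\label{eq:commute}
\end{gather}
For the second relation, note that the differential of an element of $(Y)^2G$ has its linear coefficients in $I$.
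\end{construction}

\begin{lemma}\label{lem:action}
There is a basis $\{\tau_y\}_{y\in Y}$ of $\pi^{\geq2}$ such that $v\circ t_y=\pm\tau_yv$ for all $v\in V$. The sign depends only on $|v|$ and $|y|$.
\end{lemma}

\begin{proof}
We first construct a suitable dg module $G'$ for $\sk$, following \cite[Section 7.2]{Av98}. List the variables as $y_1,y_2,\dots$ in order of non-decreasing degree. Let $B_0$ be the Koszul complex resolving $\sk$ over $Q$. Suppose that $B_{j-1}$ is a dg algebra containing $Q[y_1,\dots,y_{j-1}]$, with homology $\sk$. Then $dy_j=db$ for some $b\in B_{j-1}$. Put
\[
B_j=B_{j-1}[y_j]\langle x_j\mid dx_j=y_j-b\rangle .
\]
With $y'=y_j-b$, this is the tensor product of $B_{j-1}$ and $\mathbb Z[y']\langle x_j\mid dx_j=y'\rangle\simeq\mathbb Z$. So its homology is again $\sk$. The union $G'=A\langle X\rangle$ of the $B_j$ is a semifree resolution of $\sk$ over $A$, and $R\otimes_AG'=R\langle X\rangle$ resolves $\sk$ over $R$. It has $\dim_\sk\pi^i$ variables in each degree $i$, so its ranks are the Betti numbers of $\sk$. Hence it is minimal, and is an acyclic closure.

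Let $t'_y$ be the operators attached to $G'$, and let $\tau_y\in E$ be $t'_y$ followed by the augmentation. The Leibniz rule and the formula $d(x^{(i)})=d(x)x^{(i-1)}$ show that $\tau_y$ vanishes on all monomials other than the variables. So $\tau_y\in\pi^{|y|+1}$. Since $\tau_{y_j}(x_j)=1$ and $\tau_{y_j}(x_l)=0$ for $l<j$, these elements form a basis of $\pi^{\geq2}$.

Lift $v\in V^n$ to an $A$-linear chain map $\phi\colon G\to G'$ of degree $-n$, and let $\phi_0$ be its part that is constant in $Y$. Comparing the coefficients of $y$ in $d\phi=(-1)^n\phi d$ modulo $\n$ gives
\[
t'_y\phi_0\equiv(-1)^{n(|y|+1)}\phi_0t_y\pmod\n .
\]
After composing with the augmentation, the left side is the product $\tau_yv$ and the right side is $\pm v\circ t_y$.
\end{proof}

We say that $\pi^i$ \emph{acts faithfully} on a module if no non-zero element of $\pi^i$ annihilates it.

\begin{lemma}\label{lem:faithful}
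In Construction~\ref{con:operators}, fix $n_0\geq0$ and let $\fA\subseteq Q$ be the preimage of $\sum_{n>n_0}I^R_{n,1}(M)$.
\begin{enumerate}[\rm(a)]
\item If $\pi^2$ acts faithfully on $V^{\geq n_0}$, then $I\subseteq\fA^2$.
\item If $i\geq1$ and $\pi^{i+2}$ acts faithfully on $V^{\geq n_0}$, then $a_{zy}\in\fA$ for all $y\in Y_i$ and $z\in Y_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider only the components of the operators that take values in $\widetilde F_{\geq n_0}$. If $\pi^{l+1}$ acts faithfully, then the $t_z$ with $z\in Y_l$ are linearly independent modulo $\n$, by Lemma~\ref{lem:action}. Their entries in suitably chosen positions therefore form an invertible matrix over $Q$. So an ideal that contains the entries of $\sum_{z\in Y_l}b_zt_z$ contains every $b_z$. Apply this to \eqref{eq:square} and \eqref{eq:commute}, in which the components of $D$ that occur have entries in $\fA$.
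\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:criterion}
Let $R$ be a local ring that is not a complete intersection, and $M$ a finitely generated $R$-module. Suppose that every non-zero element of $V^n$ is detected, for all $n\geq n_0$. Set $\fa=\sum_{n>n_0}I^R_{n,1}(M)$. Then $I^R_{n,r}(M)=\fa^r$ for each $r\geq1$ and all $n\gg0$.
\end{theorem}

\begin{proof}
Completion does not change the $E$-module $V$, and equality of ideals can be checked after completing. So we may use Construction~\ref{con:operators}. We may also assume $\fa\neq0$, and hence $V^{\geq n_0}\neq0$. Put $\Lambda=\Hom_R(\fa,\sk)$. For $\lambda\in\Lambda$ and $n\geq n_0$, define
\[
\theta_\lambda\colon V^n\to V^{n+1},\qquad v\mapsto v\circ\lambda(\del_{n+1}).
\]
By Lemma~\ref{lem:rank}, it suffices to show that the rank of $\theta_\lambda$ on $V^n$ tends to infinity with $n$, uniformly in $\lambda\neq0$.

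\emph{Step 1: a Leibniz rule.} Some submodule of $V^{\geq n_0}$ has a non-zero map to a virtually free module. By Lemma~\ref{lem:vfree}(a), there is $N_0\geq2$ such that $\pi^i$ acts faithfully on $V^{\geq n_0}$ for all $i\geq N_0$. By Lemma~\ref{lem:faithful}(b), the image of $a_{zy}$ lies in $\fa$ whenever $|\tau_y|\geq N_0$. For such $y$ we can reduce \eqref{eq:commute} modulo $I$ and apply $\lambda$ to its entries. Lemma~\ref{lem:action} then gives
\begin{equation}\label{eq:leibniz}
\theta_\lambda(\tau v)=\pm\tau\,\theta_\lambda(v)\pm\delta_\lambda(\tau)\,v\qquad\text{for }\tau\in\pi^{\geq N_0},\ v\in V^{\geq n_0}.
\end{equation}
Here $\delta_\lambda\colon\pi^{\geq N_0}\to\pi^{\geq N_0}$ is the linear map of degree one with $\delta_\lambda(\tau_y)=\sum_z\lambda(a_{zy})\tau_z$.

\emph{Step 2: for each $\lambda\neq0$ there are $m\geq n_0$, an $E$-linear map $p\colon V^{>m}\to W$ with $W$ virtually free, and $v\in V^{>m}$, such that $p(\theta_\lambda v)\neq0$.} By the definition of $\fa$, there is $v_0\in V^{\geq n_0}$ with $\theta_\lambda v_0\neq0$. Let $m=|v_0|+1$, and let $p\colon V^{>m}\to W$ detect $\theta_\lambda v_0$. Suppose that $p\theta_\lambda$ vanishes on $V^{>m}$. Choose $v_1\in V^{>m}$ with $p(v_1)\neq0$. Applying $p$ to \eqref{eq:leibniz} gives $\delta_\lambda(\tau)p(v_1)=0$. Hence $\delta_\lambda(\tau)=0$ for $|\tau|\gg0$, by Lemma~\ref{lem:vfree}(a). For all $\tau$ of large degree we now have
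\[
p(\tau\,\theta_\lambda v_0)=\pm p\theta_\lambda(\tau v_0)=0,
\]
which contradicts Lemma~\ref{lem:vfree}(b).

\emph{Step 3: growth of the ranks.} Take $\lambda$, $p$, and $v$ as in Step 2. By Lemma~\ref{lem:vfree}(a), there are $N\geq N_0$ and a $U_N$-linear map $\rho\colon W\to U_N$ with $\rho p(\theta_\lambda v)=1$. Then $\rho p(v)$ has degree $-1$, so it is zero. The formula $\ell(\lambda')=\rho p(\theta_{\lambda'}v)$ defines a linear form $\ell\colon\Lambda\to\sk$ with $\ell(\lambda)=1$.

Let $u$ be a PBW monomial in $U_N$. Induction on its length, using \eqref{eq:leibniz}, shows that $\theta_{\lambda'}(uv)\in\pm u\,\theta_{\lambda'}(v)+U_Nv$. Therefore
\[
\rho p\bigl(\theta_{\lambda'}(uv)\bigr)=\pm\ell(\lambda')\,u .
\]
Whenever $\ell(\lambda')\neq0$, it follows that $\theta_{\lambda'}$ has rank at least $\dim_\sk(U_N)^{n-|v|}$ on $V^n$. This bound tends to infinity by \eqref{eq:growth}.

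The forms $\ell$ obtained from all $\lambda\neq0$ have no common non-trivial zero. Since $\Lambda$ is finite-dimensional, finitely many of them already have none. The minimum of the corresponding finitely many bounds applies to every $\lambda'\neq0$, as required.
\end{proof}

\section{Stabilization of Ideals of Minors over Rings of Small Ghost Depth}\label{sec:ghost}

We work in the bounded derived category of finitely generated $R$-modules, with suspension $\Sigma$. We use the same name for a morphism and its suspensions.

\begin{definition}
A morphism $f$ is a \emph{ghost} if $\Ext_R(f,\sk)=0$, or equivalently $\Tor^R(f,\sk)=0$. An \emph{$i$-ghost} is a composite of $i$ ghosts, and every morphism is a $0$-ghost. Thus $\gh(R)<i$ means that some morphism $\zeta\colon\sk\to\Sigma^jR$ is not an $i$-ghost.
\end{definition}

The inclusion $\iota\colon\m\to R$ is a ghost. Given $v\in V^n$, choose a lift $\widetilde v\colon F_n\to R$. It restricts to a map $v'\colon\syz_{n+1}M\to\m$, and so gives a morphism from the sequence $0\to\syz_{n+1}M\to F_n\to\syz_nM\to0$ to the sequence $0\to\m\to R\to\sk\to0$. Up to shift we have $\Ext_R(\m,\sk)=E^{>0}$ and $\Ext_R(\syz_{n+1}M,\sk)=V^{>n}$. By naturality of the connecting maps, $\Ext_R(v',\sk)$ sends $u$ to $\pm uv$. Hence
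\begin{equation}\label{eq:image}
\text{the image of }\Ext_R(v',\sk)\text{ is }E^{>0}v .
\end{equation}

The next lemma says that one class $\zeta$ factors through all the maps $v'$, for all modules $M$.

\begin{lemma}\label{lem:factor}
Let $\zeta\colon\sk\to\Sigma^jR$ be a morphism with $j\geq 0$, and let $0\neq v\in V^n$ with $n>j$. Then there is a morphism $\alpha\colon\sk\to\Sigma^j\syz_{n+1}M$ with $\zeta=\iota v'\alpha$.
\end{lemma}

\begin{proof}
Let $T$ be the subcomplex $F_{\leq n}$. There is an exact triangle
\[
\Sigma^n\syz_{n+1}M\xrightarrow{\ \gamma\ }T\longrightarrow M\longrightarrow
\]
in which $\gamma$ is the inclusion. The map $\widetilde v$ is a chain map $T\to\Sigma^nR$, and $\widetilde v\gamma=\iota v'$. Choose $e\in\sk\otimes_RF_n$ with $v(e)=1$. Since $\sk\otimes_RT$ has zero differential, we can form the composite
\[
\beta\colon\Sigma^n\sk\xrightarrow{\ e\ }\sk\otimes_RT\xrightarrow{\ \zeta\otimes T\ }\Sigma^jT .
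\]
Functoriality of the derived tensor product gives $\widetilde v\beta=\pm\zeta$. The composite of $\beta$ with $\Sigma^jT\to\Sigma^jM$ lies in $\Ext_R^{j-n}(\sk,M)$, which is zero. So $\beta=\gamma\alpha$ for some $\alpha$, and $\iota v'\alpha=\pm\zeta$. Change the sign of $\alpha$ if necessary.
\end{proof}

\begin{proposition}\label{prop:detect}
Suppose that $\gh(R)\leq1$, or that $R$ is Gorenstein and $\gh(R)\leq2$. Then for $n\gg0$ every non-zero $v\in V^n$ is detected. The target of the detecting map can be taken to be a shift of $E$, or of $E/Eu$ for some non-zero $u\in U'$ of positive degree.
\end{proposition}

\begin{proof}
Suppose first that $\gh(R)\leq1$. Choose $\zeta\colon\sk\to\Sigma^jR$ that is not a $2$-ghost. For $n>j$, write $\zeta=\iota v'\alpha$ as in Lemma~\ref{lem:factor}. Since $\iota$ is a ghost, $v'\alpha$ is not. By \eqref{eq:image}, the map $\Ext_R(\alpha,\sk)$ from $V^{>n}$ to a shift of $E$ is non-zero on $E^{>0}v$.

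Now let $R$ be Gorenstein of dimension $j$, so that $\Ext^i_R(\sk,R)=0$ for $i\neq j$. By hypothesis there is $\zeta\colon\sk\to\Sigma^jR$ that is not a $3$-ghost. For $n>j$, again write $\zeta=\iota v'\alpha$. Let $a$ be the even one of $n+2$ and $n+3$. Dimension shifting gives
\[
\Ext_R^{j+a}(\sk,\syz_{n+1}M)\cong\Ext_R^{j+a-n-1}(\sk,M).
\]
The right side is $\Ext_R^{j+1}(\sk,M)$ or $\Ext_R^{j+2}(\sk,M)$, so its dimension is bounded independently of $n$ and $v$. By \eqref{eq:growth}, for $n\gg0$ the linear map
\[
(U')^a\to\Ext_R^{j+a}(\sk,\syz_{n+1}M),\qquad u\mapsto\alpha u,
\]
has a non-zero element $u$ in its kernel. Form an exact triangle
\[
\Sigma^{-a}\sk\xrightarrow{\ u\ }\sk\xrightarrow{\ g\ }C\longrightarrow .
\]
Right multiplication by $u$ is injective on $E$, by Lemma~\ref{lem:vfree}(c). Hence $g$ is a ghost, and $\Ext_R(C,\sk)$ is a shift of the virtually free module $E/Eu$. Since $\alpha u=0$, we can write $\alpha=\alpha'g$. Then $\zeta=\iota\,(v'\alpha')\,g$ with $\iota$ and $g$ ghosts, so $v'\alpha'$ is not a ghost. By \eqref{eq:image}, the map $\Ext_R(\alpha',\sk)$ detects $v$.
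\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Combine Proposition~\ref{prop:detect} with Theorem~\ref{thm:criterion}.
\end{proof}

\section{Deformation and Bounds on the Ghost Depth}\label{sec:deform}

A perfect complex over a quotient of $R$ by a regular sequence is perfect over $R$. We show that any perfect complex can be used to bound $\gh(R)$. This is why Theorem~\ref{thm:A} allows arbitrary deformations.

\begin{lemma}\label{lem:perfect}
If $\gh(R)\geq i$ and $X$ is a perfect complex, then every morphism $\sk\to X$ is an $i$-ghost.
\end{lemma}

\begin{proof}
The $i$-ghosts are closed under composition with arbitrary morphisms. They are closed under addition, as one sees by taking direct sums of the intermediate objects. By the K\"unneth formula for $\Tor^R(-,\sk)$, they are also preserved by $-\otimes^{\rm L}_RX$.

Take $X$ to be a bounded complex of finite free modules, and let $J$ be an injective resolution of $R$. Then $J\otimes_RX$ is an injective resolution of $X$, and
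\[
\Hom_R(\sk,J\otimes_RX)\cong\Hom_R(\sk,J)\otimes_\sk(\sk\otimes_RX).
\]
By the K\"unneth formula, every morphism $\sk\to X$ is a finite sum of composites $(\zeta\otimes X)\circ e$, where $\zeta\in\Ext_R(\sk,R)$ and $e$ is a cycle of $\sk\otimes_RX$. Each of these is an $i$-ghost.
\end{proof}

Say that a complex is \emph{built in one step} if it is isomorphic to a finite direct sum of shifts of $\sk$. Say that $X$ is \emph{built in $i'+i''$ steps} if there is an exact triangle $X'\to X\to X''\to$ with $X'$ and $X''$ built in $i'$ and $i''$ steps.

\begin{lemma}\label{lem:level}
If some non-zero perfect complex $X$ is built in $i$ steps, then $\gh(R)<i$.
\end{lemma}

\begin{proof}
Every $i$-ghost into a complex built in $i$ steps is zero. This is the ghost lemma, and it is clear for $i=1$. In general, for a triangle as above, an $i''$-ghost into $X$ factors through $X'$ by induction. It then vanishes after precomposition with an $i'$-ghost, again by induction.

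The homology of $X$ has finite length. A non-zero socle element of its top homology module gives a non-zero morphism from $\sk$ to a shift of $X$. This morphism is not an $i$-ghost, so Lemma~\ref{lem:perfect} applies.
\end{proof}

\begin{lemma}\label{lem:split}
Suppose there is an exact triangle
\[
X\longrightarrow\sk\xrightarrow{\ q=(q_1,q_2)\ }Z_1\oplus Z_2\xrightarrow{\ \gamma\ }\Sigma X
\]
in which $X$ is perfect and neither $q_1$ nor $q_2$ is a ghost. Then $\gh(R)\leq1$.
\end{lemma}

\begin{proof}
Suppose $\gh(R)\geq2$, and put $\phi=(q_1,0)$. By Lemma~\ref{lem:perfect}, $\gamma\phi=g_2g_1$ for ghosts $g_1$ and $g_2$. The composite of $g_2$ with $\Sigma X\to\Sigma\sk$ is zero, so $g_2=\gamma h$ for some $h$. Then $\gamma(\phi-hg_1)=0$, so $\phi-hg_1=cq$ for a scalar $c\in\sk$. Thus $((1-c)q_1,-cq_2)=hg_1$ is a ghost. This forces both $c=1$ and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
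The conclusion says that $I^R_{n,1}(M)$ is eventually constant and that $I^R_{n,r}(M)=I^R_{n,1}(M)^r$ for $n\gg0$. Both statements descend from $\widehat R$, so we may assume that $R$ is complete. We check the hypothesis of Theorem~\ref{thm:B} in each case.

Suppose that $\syz_n\sk$ is decomposable, and let $P$ be the minimal resolution of $\sk$. In the triangle $P_{<n}\to\sk\to\Sigma^n\syz_n\sk\to$, the second map induces an isomorphism $\Hom_R(\syz_n\sk,\sk)\to E^n$. So its component in a non-zero summand is not a ghost, and Lemma~\ref{lem:split} gives $\gh(R)\leq1$.

(a) Let $S$ be a Golod ring, and $K^S$ the Koszul complex on a minimal generating set of its maximal ideal. Golod's resolution of $\sk$ is $P=K^S\otimes_S\mathbb T(L)$, where $\mathbb T(L)$ is the tensor algebra on a graded free module $L$ of finite rank \cite[Theorem 5.2.2]{Av98}. Its differential sends $b\otimes l_1\otimes\dots\otimes l_s$ to
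\[
\del b\otimes l_1\otimes\dots\otimes l_s+(-1)^{|b|}\sum_{i=1}^s b\,\nu(l_1,\dots,l_i)\otimes l_{i+1}\otimes\dots\otimes l_s ,
\]
where $\nu$ is a trivial Massey operation with values in $K^S$. Modulo $K^S$ this does not affect the last factor. So $P/K^S\cong P\otimes_SL$ is a finite direct sum of shifts of $P$, and $K^S$ is built in two steps. For $S=R'$ this complex is perfect over $R$, and Lemma~\ref{lem:level} gives $\gh(R)\leq1$.

(b) The maximal ideal $\m'$ of $R'$ is decomposable. In the triangle $R'\to\sk\to\Sigma\m'\to$, the second map induces an injection $\Hom_R(\m',\sk)\to E^1$. Lemma~\ref{lem:split} gives $\gh(R)\leq1$.

(c) The ring $R'$ is not a field, so $\sk$ is a direct summand of its own second syzygy over $R'$, by \cite[Theorem 4.1]{DKT20}. The first two terms of the minimal $R'$-resolution of $\sk$ therefore form a perfect complex $X$ that fits in a triangle
\[
X\longrightarrow\sk\xrightarrow{\ (q_1,q_2)\ }\Sigma^2\sk\oplus Z_2\longrightarrow .
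\]
The second map induces an isomorphism on $\Ext^n_R(-,\sk)$ for $n\gg0$. Hence $q_1$ is not a ghost. If $q_2$ were a ghost, we would have $E^{n-2}\cong E^n$ for $n\gg0$, contrary to \eqref{eq:growth}. Lemma~\ref{lem:split} gives $\gh(R)\leq1$.

(d) Here $R$ is Gorenstein. Since $R'$ is not a complete intersection, its socle lies in the square of its maximal ideal. With $S=R'/\soc(R')$ we get an exact sequence
\[
0\to\soc(R')\otimes_{R'}K^{R'}\to K^{R'}\to K^S\to0 .
\]
The left term is built in one step, and the right term in two steps by the proof of (a). Lemma~\ref{lem:level} gives $\gh(R)\leq2$.
\end{proof}

The hypotheses of Theorem~\ref{thm:B} cannot be weakened.

\begin{example}\label{ex:sharp}
Let $c$ be a unit of infinite order in a field. Gasharov and Peeva \cite[Section 3]{GP90} construct a ring $R_1$ with Hilbert series $1+4t+3t^2$ and a Gorenstein ring $R_2$ with Hilbert series $1+5t+5t^2+t^3$. Neither is a complete intersection. Over each there is a minimal free resolution with
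\[
\del_n=\begin{pmatrix}x_1&c^nx_3+x_4\\0&x_2\end{pmatrix},
\]
where $x_1,\dots,x_4$ are independent linear forms. The ideals $I_1(\del_n)$ are pairwise distinct. The $\m$-adic filtration builds $R_1$ in three steps and $R_2$ in four. Lemma~\ref{lem:level} and Theorem~\ref{thm:B} therefore give $\gh(R_1)=2$ and $\gh(R_2)=3$.

Complete intersections must also be excluded. Over $R=\sk[[x,y]]/(xy)$, the ideals $I^R_{n,1}(R/(x))$ alternate between $(x)$ and $(y)$.
\end{example}

\section{Extremal Behavior of Ideals of Minors}\label{sec:extremal}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Section~\ref{sec:deform}, Proposition~\ref{prop:detect} applies to $R$. Choose $n_0$ such that its conclusion holds for $n\geq n_0$. Then $\fa=\sum_{n>n_0}I^R_{n,1}(M)$ by Theorem~\ref{thm:criterion}. Since $V^{n_0}\neq0$, a submodule of $V^{\geq n_0}$ has a non-zero map to a shift of $E$ or of $E/Eu$. By Lemma~\ref{lem:vfree}(c), both $\pi^2$ and $\pi^6$ act faithfully on $V^{\geq n_0}$. Lemma~\ref{lem:faithful}(a) gives $I\subseteq\fA^2$.

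Now let $S\to R$ be a surjective Golod homomorphism from a complete intersection. The kernel of the induced map of homotopy Lie algebras is a free Lie algebra \cite[Theorem 3.4]{Av86}. It contains $\pi^{\geq3}$, because the homotopy Lie algebra of $S$ vanishes in those degrees. Its enveloping algebra is a tensor algebra, so every non-zero $\sigma\in\pi^3$ has $0\neq\sigma^2\in\pi^6$. Hence $\pi^3$ acts faithfully on $V^{\geq n_0}$. By Lemma~\ref{lem:faithful}(b), $a_{zy}\in\fA$ for $y\in Y_1$ and $z\in Y_2$. The syzygies on the $f_y$ are generated by the vectors $(a_{zy})_y$ and the Koszul relations, and the entries of the latter lie in $I\subseteq\fA$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
We may complete $R$ and write $R=Q/I$ as in Theorem~\ref{thm:C}. Put $e=\embdim(R)$. In each case we check that $R$ is not a complete intersection, so that Theorem~\ref{thm:A} applies, and then show that $\fA=\n$. If $\fA\neq\n$, the image of $\fA$ in $\n/\n^2$ lies in a hyperplane $H$. By Theorem~\ref{thm:C}, the image of $I$ in $\n^2/\n^3=\Sym^2(\n/\n^2)$ then lies in $\Sym^2H$.

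Let $R$ be a fiber product. A Gorenstein fiber product is a hypersurface of dimension one \cite[Corollary 2.7]{NSTV19}, so $R$ is not a complete intersection. The ideal $\n$ has minimal generators $x_1,\dots,x_s,y_1,\dots,y_t$, with $s,t\geq1$, such that all products $x_iy_j$ lie in $I$. A product of two non-zero linear forms lies in $\Sym^2H$ only if both factors lie in $H$. So no such $H$ exists.

Let $R$ be artinian Gorenstein with $\mu(\m^2)\leq2$. Then $I$ needs at least $\binom{e+1}{2}-2>e$ generators, so $R$ is not a complete intersection. The ring $R/\soc(R)$ is Golod by \cite{Gu20}. The image of $I$ in $\n^2/\n^3$ has codimension at most two, whereas $\Sym^2H$ has codimension $e\geq3$. Again no such $H$ exists.

Finally, let $R$ be graded, compressed, and Gorenstein of even socle degree. Then $R/\soc(R)$ is Golod, and $R$ is the image of a hypersurface under a Golod homomorphism \cite{RS14}. The minimal $Q$-resolution of $R$ is linear except for its first and last maps \cite{Bo99}. Since $e\geq3$, the ideal $I$ has a linear presentation matrix, and in particular $R$ is not a complete intersection. The ideal of entries of this matrix contains $I$, because of the Koszul relations. It is thus $\n$-primary and generated by linear forms, so it equals $\n$. Theorem~\ref{thm:C} gives $\fA=\n$.
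\end{proof}

Over deformations of these rings the stable ideal can take infinitely many values.

\begin{example}\label{ex:notm}
Let $(R',\m')$ be a ring as in Corollary~\ref{cor:D}, and put $R=R'[[x]]$. For $j\geq1$, let $M_j=R/(\m'R+(x^j))$. Its minimal resolution is the tensor product of the $R'$-resolution of $\sk$ with the Koszul complex on $x^j$. So $I^R_{n,1}(M_j)=\m'R+(x^j)$ for $n\gg0$, and Theorem~\ref{thm:A} gives
\[
I^R_{n,r}(M_j)=\bigl(\m'R+(x^j)\bigr)^r\qquad\text{for }n\gg0 .
\]
\end{example}

\begin{thebibliography}{CDDJK25}

\bibitem[Am65]{Am65} S.~A. Amitsur, \emph{Generalized polynomial identities and pivotal monomials}, Trans. Amer. Math. Soc. \textbf{114} (1965), 210--226.

\bibitem[Av86]{Av86} L.~L. Avramov, \emph{Golod homomorphisms}, in: Algebra, algebraic topology and their interactions, Lecture Notes in Math. \textbf{1183}, Springer, 1986, 59--78.

\bibitem[Av98]{Av98} L.~L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.

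\bibitem[AV07]{AV07} L.~L. Avramov and O.~Veliche, \emph{Stable cohomology over local rings}, Adv. Math. \textbf{213} (2007), 93--139.

\bibitem[Bo99]{Bo99} M.~Boij, \emph{Betti numbers of compressed level algebras}, J. Pure Appl. Algebra \textbf{134} (1999), 111--131.

\bibitem[BI23]{BI23} B.~Briggs and S.~B. Iyengar, \emph{Rigidity properties of the cotangent complex}, J. Amer. Math. Soc. \textbf{36} (2023), 291--310.

\bibitem[BDS23]{BDS23} M.~K. Brown, H.~Dao, and P.~Sridhar, \emph{Periodicity of ideals of minors in free resolutions}, arXiv:2306.00903.

\bibitem[CDDJK25]{CDDJK25} T.~Chau, M.~DeBellevue, S.~Dey, O.~Javadekar, and G.~Krishnamoorthy, \emph{Extremal behavior of ideals of minors}, arXiv:2507.05225.

\bibitem[DE23]{DE23} H.~Dao and D.~Eisenbud, \emph{Burch index, summands of syzygies and linearity in resolutions}, Bull. Iranian Math. Soc. \textbf{49} (2023).

\bibitem[DKT20]{DKT20} H.~Dao, T.~Kobayashi, and R.~Takahashi, \emph{Burch ideals and Burch rings}, Algebra Number Theory \textbf{14} (2020), 2121--2150.

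\bibitem[Ei80]{Ei80} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[GP90]{GP90} V.~Gasharov and I.~Peeva, \emph{Boundedness versus periodicity over commutative local rings}, Trans. Amer. Math. Soc. \textbf{320} (1990), 569--580.

\bibitem[Gu20]{Gu20} A.~Gupta, \emph{A criterion for modules over Gorenstein local rings to have rational Poincar\'e series}, Pacific J. Math. \textbf{305} (2020), 165--187.

\bibitem[Ha87]{Ha87} S.~Halperin, \emph{The nonvanishing of the deviations of a local ring}, Comment. Math. Helv. \textbf{62} (1987), 646--653.

\bibitem[Ke65]{Ke65} G.~M. Kelly, \emph{Chain maps inducing zero homology maps}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 847--854.

\bibitem[NSTV19]{NSTV19} S.~Nasseh, S.~Sather-Wagstaff, R.~Takahashi, and K.~VandeBogert, \emph{Applications and homological properties of local rings with decomposable maximal ideals}, J. Pure Appl. Algebra \textbf{223} (2019), 1272--1287.

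\bibitem[R\c{S}14]{RS14} M.~E. Rossi and L.~M. \c{S}ega, \emph{Poincar\'e series of modules over compressed Gorenstein local rings}, Adv. Math. \textbf{259} (2014), 421--447.

\end{thebibliography}

\end{document}
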